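# A short proof of the Käenmäki–Reeve formula for Birkhoff spectra on typical self-affine sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Käenmäki and Reeve computed the Hausdorff dimension of the level sets of countably many Birkhoff averages on a typical infinitely generated self-affine set. We give a short, self-contained proof of their general formula and of their conditional variational principle. It uses no Gibbs measures and no differentiation of pressure, and it treats all points of the spectrum alike. The same lemmas give short proofs of the other two main theorems of their paper.

## 1. The theorem

Let $\Sigma=\mathbb N^{\mathbb N}$, with the product topology and the left shift $\sigma$. A finite word $w$ has length $|w|$, cylinder $[w]$ and periodic extension $w^\infty$. For $W\subset\mathbb N^k$ put $[W]=\bigcup_{w\in W}[w]$. Measures are Borel probability measures. Let $\mathcal M$ be the set of $\sigma$-invariant measures, and $\mathcal M_k^*$ the set of compactly supported $\sigma^k$-invariant measures.

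**Potentials.** A *potential* is a positive function $\varphi$ on nonempty words with $\varphi(uw)\le\varphi(u)\varphi(w)$. It is *quasi-multiplicative* if there are $c\ge1$ and a finite set of words $\Gamma$ such that
$$\varphi(u)\varphi(w)\le c\sum_{\kappa\in\Gamma}\varphi(u\kappa w)\qquad\text{for all nonempty }u,w.\tag{QM}$$
Replacing the sum by a maximum gives the equivalent definition in [KR]. Write $\varphi(W)=\sum_{w\in W}\varphi(w)$ and $Z_k=\varphi(\mathbb N^k)$, and define
$$F_k(\mu)=\sum_{|w|=k}\mu[w]\log\frac{\varphi(w)}{\mu[w]},\qquad P(\varphi)=\inf_k\frac{\log Z_k}{k},\qquad P_\mu(\varphi)=\inf_k\frac{F_k(\mu)}k .$$
The term of $F_k$ indexed by $w$ is at most $\varphi(w)$, so the series is unambiguous when $Z_1<\infty$. For definiteness, we set $F_k=-\infty$ whenever its negative part diverges.

**Self-affine sets.** Fix $T_i\in GL_d(\mathbb R)$, $i\in\mathbb N$, with $\lambda=\sup_i\|T_i\|<\frac12$. Let $\gamma_1(w)\ge\dots\ge\gamma_d(w)$ be the singular values of $T_w=T_{w_1}\cdots T_{w_{|w|}}$. The singular value function is the potential given by $\varphi^0=1$ and
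$$\varphi^s=\gamma_1\cdots\gamma_{h-1}\gamma_h^{\,s-h+1}\quad(0<s\le d,\ h=\lceil s\rceil),\qquad \varphi^s=(\gamma_1\cdots\gamma_d)^{s/d}\quad(s>d).$$
Write $F_k^s$ for the corresponding $F_k$. For $\mu\in\mathcal M_k^*$, let $D_k(\mu)$ be the unique $s\ge0$ with $F_k^s(\mu)=0$. Put
$$s_\infty=\inf\{s\ge0:P(\varphi^s)<\infty\},\qquad D(\mu)=\inf\{s\ge0:P_\mu(\varphi^s)\le0\}\quad(\mu\in\mathcal M).$$
For $a\in([0,1]^d)^{\mathbb N}$ let $\pi_a\omega=\sum_{j\ge1}T_{\omega|_{j-1}}a_{\omega_j}$. "Almost every $a$" refers to the product of Lebesgue measures.

**Level sets.** Let $\Phi=(\phi_i)\colon\Sigma\to\mathbb R^{\mathbb N}$. We assume that for every $i$,
$$\operatorname{var}_1\phi_i<\infty\quad\text{and}\quad\lim_{k\to\infty}\operatorname{var}_k\phi_i=0,$$
where $\operatorname{var}_k$ is the supremum of the oscillations on cylinders of length $k$. This is weaker than the summable variations assumed in [KR]. Put $S_k\Phi=\sum_{j=0}^{k-1}\Phi\circ\sigma^j$ and $A_k\Phi=S_k\Phi/k$. Fix $\alpha\in[-\infty,\infty]^{\mathbb N}$ and let
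$$E(\alpha)=\{\omega:A_k\Phi(\omega)\to\alpha\text{ coordinatewise}\}.$$

For real $r\ge1$, let $B_r(x)=(x-\frac1r,x+\frac1r)$ for $x\in\mathbb R$, $B_r(\infty)=(r,\infty)$ and $B_r(-\infty)=(-\infty,-r)$. The sets
$$U_r=\{x\in\mathbb R^{\mathbb N}:x_i\in B_r(\alpha_i)\text{ for all }i\le r\}$$
are open, convex and decreasing in $r$. Finally, put
$$\mathcal M_k(r)=\Big\{\mu\in\mathcal M_k^*:\int A_k\Phi\,d\mu\in U_r\Big\},\qquad \Delta_k(r)=\sup_{\mu\in\mathcal M_k(r)}D_k(\mu).$$
We use the conventions $\sup\emptyset=\dim_H\emptyset=0$.

**Theorem 1** (Käenmäki–Reeve). *Suppose that $\varphi^s$ is quasi-multiplicative for all $0\le s\le d$.*

*(a) The limits in $\Delta=\lim_{r\to\infty}\lim_{k\to\infty}\Delta_k(r)$ exist in $[0,\infty]$, and*
$$\dim_H\pi_aE(\alpha)=\min\{d,\Delta\}\qquad\text{for almost every }a.$$

*(b) Suppose that each $\phi_i$ is bounded, and let $\mathcal P=\{\int\Phi\,d\mu:\mu\in\mathcal M\}$. If $\alpha\in\overline{\mathcal P}$, then*
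$$\Delta=\max\Big\{s_\infty,\ \sup\Big\{D(\mu):\mu\in\mathcal M,\ \int\Phi\,d\mu=\alpha\Big\}\Big\}.$$
*If $\alpha\notin\overline{\mathcal P}$, then $E(\alpha)=\emptyset$.*

These are the third and fourth main theorems of [KR]. We have corrected evident misprints in the arXiv version's definitions of $\pi_a$ and $B_r(\infty)$. Section 6 reconciles the definitions of $D(\mu)$.

### Previous work

Jordan and Simon [JS] treated finitely many diagonal maps in the plane. Fan, Jordan, Liao and Rams [FJLR] treated expanding interval maps with infinitely many branches, where the term $s_\infty$ already appears. Later, Bárány, Jordan, Käenmäki and Rams [BJKR] treated fixed translations for finite planar systems, and Bárány and Mohammadpour [BM] treated Lyapunov spectra of finite systems in higher dimensions. Käenmäki and Morris [KM] developed the countable thermodynamic formalism without quasi-multiplicativity. None of these results contains Theorem 1. To my knowledge, the proof in [KR] is the only previous one.

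### What is new

The proof is new. There are two main simplifications.

1. **The lower bound.** In [KR], a measure is built on an auxiliary tree and pushed forward by a map that inserts connecting words and padding. The overlaps of this map must then be counted at every scale. We use the pigeonhole principle to choose *the same connecting words for all children of a node* (Lemma 3). There are then no overlaps and no padding, and the mass bound follows by induction (Lemma 4).

2. **The conditional variational principle.** The proof in [KR] constructs Gibbs measures, proves their ergodicity and differentiates the pressure. This handles interior points for finitely many $\phi_i$. Separate arguments then reach boundary points, degenerate spectra and infinitely many $\phi_i$. We replace this whole chain by one compactness lemma (Lemma 5).

Several ingredients are known, and we prove them in the form needed. Lemma 1 is due to Falconer [F] and Solomyak [S]; see also [JPS]. The covering argument, the use of the law of large numbers, and the mixture that produces $s_\infty$ follow [KR]. Concatenating slowly changing blocks is classical; see [FFW]. Lemma 5 combines Misiurewicz's averaging argument [M], in the subadditive form of [K, CFH], with the idea of tightness above $s_\infty$ from [FJLR, KR].

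Beyond standard facts about entropy and singular values, Theorem 1 needs only Jensen's inequality, Fatou's lemma, the weak law of large numbers, Prokhorov's theorem and the energy criterion. The last says that a compact set carrying a measure of finite $s$-energy has Hausdorff dimension at least $s$.

## 2. Preliminaries

**The functionals $F_k$.** On compactly supported measures, $F_k$ is finite and concave. Subadditivity of entropy and of $\log\varphi$ gives, for such measures,
$$F_{k+l}(\mu)\le F_k(\mu)+F_l(\sigma^k\mu),\tag{1}$$
where $\sigma^k\mu$ is the push-forward. For finite nonempty $W\subset\mathbb N^k$,
$$\nu_W:=\sum_{w\in W}\frac{\varphi(w)}{\varphi(W)}\,\delta_{w^\infty}\in\mathcal M_k^*\qquad\text{and}\qquad F_k(\nu_W)=\log\varphi(W).\tag{2}$$
If $Z_k<\infty$, Jensen's inequality gives $F_k(\mu)\le\log Z_k$ for every $\mu$. Applied separately to a nonempty $W\subset\mathbb N^k$ and to its complement, it gives
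$$\mu[W]\log\frac{Z_k}{\varphi(W)}\le\log(2Z_k)-F_k(\mu).\tag{3}$$

**Singular values.** For $0\le s\le t$,
$$\varphi^t(w)\le2^{-(t-s)|w|}\varphi^s(w),\qquad\text{so}\qquad F_k^s\ge F_k^t+k(t-s)\log2.\tag{4}$$
Since $\gamma_l(u)\gamma_d(v)\le\gamma_l(uv)\le\gamma_l(u)$ for each $l$,
$$\gamma_d(v)^s\varphi^s(u)\le\varphi^s(uv)\le\varphi^s(u).\tag{5}$$
In particular, $\gamma_d(1)^{s(k-1)}\varphi^s(\mathbb N)\le\varphi^s(\mathbb N^k)\le\varphi^s(\mathbb N)^k$. So the sums $\varphi^s(\mathbb N^k)$ are all finite if $s>s_\infty$, and all infinite if $s<s_\infty$. For $s>d$ the potential $\varphi^s$ is multiplicative, so in Theorem 1 condition (QM) holds for every $s\ge0$.

**Birkhoff averages.** For $\nu\in\mathcal M_k^*$ put $\bar\nu=\frac1k\sum_{j=0}^{k-1}\sigma^j\nu$. Then $\bar\nu\in\mathcal M$ and $\int\Phi\,d\bar\nu=\int A_k\Phi\,d\nu$.

Let $|x|_r=\max_{i\le r}|x_i|$. In this seminorm, the oscillation of $A_k\Phi$ on a cylinder of length $k$ is at most
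$$\varepsilon_k(r)=\max_{i\le r}\frac1k\sum_{j=1}^k\operatorname{var}_j\phi_i,$$
which is finite and tends to $0$. If $r<r'$, a coordinatewise check gives $\eta=\eta(r,r')>0$ such that
$$x\in U_{r'},\quad|\theta-1|\le\eta,\quad|y|_r\le\eta\quad\Longrightarrow\quad\theta x+y\in U_r.\tag{6}$$

Call a word $w$ **$r$-good** if $A_{|w|}\Phi\in U_r$ throughout $[w]$. Let $X(r)$ be the set of sequences all of whose sufficiently long prefixes are $r$-good. By (6) and $\varepsilon_k(r)\to0$,
$$E(\alpha)=\bigcap_{r\ge1}X(r).$$

**Geometry.** Let $\mathcal H^s_\infty$ denote Hausdorff content. The letter $C$ denotes constants that may change from line to line.

**Lemma 1.** *(i) If $0<s\le d$, then $\mathcal H^s_\infty(\pi_a[w])\le C\varphi^s(w)$ for all $a$ and $w$.*

*(ii) Let $t>0$. If a compact set $K\subset\Sigma$ carries a measure $m$ with $m[w]\le C\varphi^t(w)$ for all $w$, then $\dim_H\pi_aK\ge\min\{d,t\}$ for almost every $a$.*

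*Proof.* (i) Since $|\pi_a|\le2\sqrt d$, the set $\pi_a[w]$ lies in a box with sides $4\sqrt d\,\gamma_l(w)$. With $h=\lceil s\rceil$, cover this box by at most $C\prod_{l<h}\gamma_l(w)/\gamma_h(w)$ cubes of side $\gamma_h(w)$.

(ii) Fix $0<s<\min\{d,t\}$. Write two distinct sequences as $\omega=u\omega'$ and $\tau=u\tau'$, where $i=\omega'_1\ne j=\tau'_1$. If $u$ is empty, put $T_u=\mathrm{Id}$. Then $\pi_a\omega-\pi_a\tau=T_u\xi$, where $|\xi|\le4\sqrt d$ and
$$\xi=\pi_a\omega'-\pi_a\tau'=(\mathrm{Id}+R)a_i-(\mathrm{Id}+R')a_j+(\text{terms free of }a_i,a_j).$$
Each term after the first in the two series contributes to at most one of $R,R'$. Hence $\|R\|+\|R'\|\le2\lambda/(1-\lambda)$, and one of the two, say $R$, has norm at most $\lambda/(1-\lambda)<1$.

Conditionally on all coordinates except $a_i$, the vector $\xi$ therefore has a density bounded in terms of $\lambda$ and $d$. So for $\rho>0$,
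$$\mathbb P_a\big(|\pi_a\omega-\pi_a\tau|\le\rho\big)\le C\prod_{l=1}^d\min\Big\{1,\frac\rho{\gamma_l(u)}\Big\}\le\frac{C\rho^s}{\varphi^s(u)}.$$
The measure $m$ has no atoms. By (4), the integral of this bound against $m\times m$ is at most
$$C\rho^s\sum_u\frac{m[u]^2}{\varphi^s(u)}\le C\rho^s\sum_{k\ge0}2^{-(t-s)k}\le C\rho^s.$$
Thus $\iint|\pi_a\omega-\pi_a\tau|^{-s'}\,dm\,dm$ has finite expectation for every $0<s'<s$. Apply the energy criterion. ∎

## 3. Proof of Theorem 1(a)

Put $\overline\Delta(r)=\limsup_k\Delta_k(r)$, which is nonincreasing in $r$. For now define $\Delta=\lim_{r\to\infty}\overline\Delta(r)$. At the end of the section we check that the upper limit is a limit.

**Lemma 2.** *Let $m$ be an outer measure on $\Sigma$ with $m(X(r))>0$ and $m[w]\le C\varphi^t(w)$ for all $w$. Then $\liminf_k\Delta_k(r)\ge t$.*

*Proof.* Let $W_k$ be the set of $r$-good words of length $k$. For some $l$, the set $\bigcap_{k\ge l}[W_k]$ has positive outer measure. Hence $\inf_{k\ge l}\varphi^t(W_k)>0$.

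Let $0\le s<t$. By (4), for all large $k$ there is a finite $W\subset W_k$ with $\varphi^s(W)>1$. The measure $\nu_W$ formed from $\varphi^s$ lies in $\mathcal M_k(r)$, because $U_r$ is convex. By (2), $D_k(\nu_W)>s$. ∎

Call a finite set $G$ of nonempty words **$t$-rich** if every nonempty word $u$ has a subset $G(u)\subset G$, consisting of words of equal length, such that
$$\sum_{v\in G(u)}\varphi^t(uv)\ge\varphi^t(u).$$
The next lemma is the only place in the proof of Theorem 1 where (QM) is used.

**Lemma 3.** *If $r<r'$ and $0<t<\overline\Delta(r')$, there is a $t$-rich set of $r$-good words.*

*Proof.* Take $c,\Gamma$ from (QM) for $\varphi^t$, and put $Q=c\,\#\Gamma$. Let $M$ bound $|\kappa|$ and $\sup_{[\kappa]}|S_{|\kappa|}\Phi|_r$ for all $\kappa\in\Gamma$.

Fix $t'\in(t,\overline\Delta(r'))$. For infinitely many $k$, some $\mu\in\mathcal M_k(r')$ has $D_k(\mu)>t'$, and then $F_k^t(\mu)\ge k(t'-t)\log2$ by (4). So we can fix $k$ and $\mu\in\mathcal M_k(r')$ with
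$$F_k^t(\mu)>\log(2Q),\qquad\varepsilon_k(r)+M/k\le\eta(r,r').$$

Let $\omega^1,\dots,\omega^N$ be independent with law $\mu$, and put $w_j=\omega^j|_k$. Since $\mu$ has compact support, the variables $A_k\phi_i(\omega^j)$ and $\log(\varphi^t(w_j)/\mu[w_j])$ are bounded. By the weak law of large numbers, we can fix $N$ so that, with probability at least $\frac12$,
$$x:=\frac1N\sum_jA_k\Phi(\omega^j)\in U_{r'}\qquad\text{and}\qquad\prod_j\varphi^t(w_j)\ge(2Q)^N\prod_j\mu[w_j].$$
Let $Y$ be the finite set of tuples $(w_1,\dots,w_N)$ arising from such outcomes in $(\operatorname{supp}\mu)^N$. Then $\sum_Y\prod_j\varphi^t(w_j)\ge\frac12(2Q)^N\ge Q^N$. Define
$$G=\{\kappa_1w_1\cdots\kappa_Nw_N:(\kappa_j)\in\Gamma^N,\ (w_j)\in Y\}.$$

*The set $G$ is $t$-rich.* Given $u$, apply (QM) $N$ times and sum over $Y$:
$$\sum_{(\kappa_j)\in\Gamma^N}\ \sum_Y\varphi^t(u\kappa_1w_1\cdots\kappa_Nw_N)\ge c^{-N}Q^N\varphi^t(u)=(\#\Gamma)^N\varphi^t(u).$$
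For some choice of $(\kappa_j)$, the inner sum is therefore at least $\varphi^t(u)$. For this fixed choice, the words $\kappa_1w_1\cdots\kappa_Nw_N$ are distinct and have equal length. They form $G(u)$.

*Each $v\in G$ is $r$-good.* On $[v]$, compare the Birkhoff sum along the block $w_j$ with $S_k\Phi(\omega^j)$. This gives $A_{|v|}\Phi=\theta x+y$, where $\theta=Nk/|v|\in[1-M/k,1]$ and $|y|_r\le\varepsilon_k(r)+M/k$. Now apply (6). ∎

**Lemma 4.** *Let $G_1,G_2,\dots$ be $t$-rich. There is a measure $m$ on a compact set $K\subset\Sigma$ with the following properties.*

*(i) For each $0\le s<t$, we have $m[w]\le C_s\varphi^s(w)$ for all $w$.*

*(ii) If $r<r'$ and $G_n$ consists of $r'$-good words for all large $n$, then $K\subset X(r)$.*

*Proof.* Let $M_n$ bound $|v|$, $\gamma_d(v)^{-1}$ and $\sup_{[v]}|S_l\Phi|_n$ for all $v\in G_n$ and $l\le|v|$. Choose $n(j)\to\infty$ so slowly that $M_{n(j)}=o(j)$.

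Build a tree of words as follows. Generation $0$ is the one-letter word $1$, with mass one. A node $u$ of generation $j-1$ has the children $uv$, $v\in G_{n(j)}(u)$. Divide the mass of $u$ among them in proportion to $\varphi^t(uv)$.

The children are finite in number and have disjoint cylinders. So this defines a measure $m$ on the compact set $K$ of infinite branches. By richness, the ratio $m[u]/\varphi^t(u)$ does not increase from parent to child. Hence $m[u]\le C\varphi^t(u)$ at every node.

(i) Suppose that $w$ is nonempty and $m[w]>0$. Then $w$ extends a node $u$, of generation $j-1$ say, and is a prefix of a child $uv$. Since $|u|\ge j$, inequalities (4) and (5) give
$$m[w]\le C\varphi^t(u)\le C2^{-(t-s)j}M_{n(j)}^s\,\varphi^s(uv)\le C2^{-(t-s)j}M_{n(j)}^s\,\varphi^s(w).$$
The coefficient is bounded in $j$.

(ii) Let $\omega=1v_1v_2\cdots\in K$, with $v_j\in G_{n(j)}$. Choose $j_0$ so that $n(j)\ge r$ and $v_j$ is $r'$-good for all $j\ge j_0$. For large $k$, write $\omega|_k=1v_1\cdots v_{j-1}v'$, where $v'$ is a prefix of $v_j$ and $j_0<j\le k$.

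The blocks $v_{j_0},\dots,v_{j-1}$ occupy $k-o(k)$ positions. By convexity, the Birkhoff average of $\omega$ over these positions is a point $x_k\in U_{r'}$. The other positions contribute $O(1)+M_{n(j)}=o(k)$ to $S_k\Phi(\omega)$ in the seminorm $|\cdot|_r$. Since also $\varepsilon_k(r)\to0$, we have $A_k\Phi=(1-o(1))x_k+o(1)$ uniformly on $[\omega|_k]$. By (6), $\omega|_k$ is $r$-good for all large $k$. ∎

**The upper bound.** Fix any $a$ and let $0<t<\dim_H\pi_aE(\alpha)$. The outer measure $A\mapsto\mathcal H^t_\infty(\pi_aA)$ is positive on $E(\alpha)$, and so on each $X(r)$. Lemmas 1(i) and 2 give $\Delta\ge t$. Thus $\dim_H\pi_aE(\alpha)\le\min\{d,\Delta\}$.

**The lower bound.** Let $0<s<t<\Delta$. For each $n$ we have $t<\overline\Delta(n+1)$, so Lemma 3 gives a $t$-rich set $G_n$ of $n$-good words. Lemma 4 gives a compact set $K\subset\bigcap_rX(r)=E(\alpha)$. By Lemma 1(ii), $\dim_H\pi_aK\ge\min\{d,s\}$ for almost every $a$. Let $s\uparrow\Delta$ along a sequence.

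**The inner limit exists.** It suffices to prove
$$\overline\Delta(r)\le\sup_{r'>r}\overline\Delta(r')\le\liminf_k\Delta_k(r).$$

For the second inequality, let $r<r''<r'$ and $0<s<t<\overline\Delta(r')$. Lemma 3 gives a $t$-rich set $G$ of $r''$-good words. Lemma 4 with all $G_n=G$, followed by Lemma 2, gives $\liminf_k\Delta_k(r)\ge s$.

For the first, let $0<s<t<\overline\Delta(r)$, and pick $\nu$ in some nonempty $\mathcal M_l(r)$. The measure $\bar\nu$ uses only finitely many letters, so $F_k^s(\bar\nu)\ge-Ck$ for all $k$. Fix $\epsilon\in(0,1)$ with $\epsilon C\le(1-\epsilon)(t-s)\log2$. Since $\int\Phi\,d\bar\nu\in U_r$, there is $r'>r$, with the same integer part as $r$, such that
$$(1-\epsilon)U_r+\epsilon\int\Phi\,d\bar\nu\subset U_{r'}.$$
For infinitely many $k$, some $\mu\in\mathcal M_k(r)$ has $D_k(\mu)>t$. Then $(1-\epsilon)\mu+\epsilon\bar\nu$ lies in $\mathcal M_k(r')$, and it has $F_k^s\ge0$ by (4) and concavity. Hence $\overline\Delta(r')\ge s$. ∎

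## 4. Proof of Theorem 1(b)

**Lemma 5.** *Let $\varphi$ be a potential with $Z_1<\infty$, on a finite or countable alphabet. Suppose that $k_n\to\infty$, $\nu_n\in\mathcal M_{k_n}^*$ and $\liminf_nF_{k_n}(\nu_n)/k_n\ge b\in\mathbb R$. Then a subsequence of $(\bar\nu_n)$ converges weakly to some $\mu\in\mathcal M$ with $P_\mu(\varphi)\ge b$.*

*Proof.* Replacing $\varphi(w)$ by $Z_1^{-|w|}\varphi(w)$ and $b$ by $b-\log Z_1$, we may assume that $Z_1=1$. Then $Z_l\le1$ and $F_l\le0$ for all $l$.

Fix $l$. For $k=k_n\ge l$ put
$$\nu_n^{(l)}=\frac1{k-l+1}\sum_{j=0}^{k-l}\sigma^j\nu_n.$$
Fix a residue class modulo $l$. Cut the positions $0,\dots,k-1$ into blocks of length $l$ starting in that class, together with incomplete blocks at the ends. Apply (1) and discard the end terms, which are nonpositive. Summing over the $l$ classes and using concavity, we get
$$lF_k(\nu_n)\le\sum_{j=0}^{k-l}F_l(\sigma^j\nu_n)\le(k-l+1)F_l(\nu_n^{(l)}).$$
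Hence
$$\liminf_nF_l(\nu_n^{(l)})\ge lb.\tag{7}$$

For $l=1$, this shows that $F_1(\bar\nu_n)$ is bounded below. If the alphabet is infinite, (3) then gives
$$\bar\nu_n\{\omega:\omega_1>N\}\le\frac{C}{-\log\sum_{i>N}\varphi(i)},$$
which tends to $0$ as $N\to\infty$, uniformly in $n$. By invariance, the same bound holds for every coordinate. So compact sets of the form $\prod_j\{1,\dots,N_j\}$ show that $(\bar\nu_n)$ is tight. For a finite alphabet, tightness is automatic. By Prokhorov's theorem we may pass to a subsequence with $\bar\nu_n\to\mu\in\mathcal M$.

Cylinders are open and closed, and $|\nu_n^{(l)}[w]-\bar\nu_n[w]|\le l/k_n$. Thus $\nu_n^{(l)}[w]\to\mu[w]$ for every $w$. The terms of $F_l$ are bounded above by the summable numbers $\varphi(w)$. So Fatou's lemma and (7) give $F_l(\mu)\ge lb$ for every $l$. ∎

Now let each $\phi_i$ be bounded, and let $\alpha\in\overline{\mathcal P}$.

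**The upper bound for $\Delta$.** Suppose that $s_\infty<s<\Delta$. Choose $k_n\ge n$ and $\nu_n\in\mathcal M_{k_n}(n)$ with $F_{k_n}^s(\nu_n)\ge0$. Lemma 5 gives a weak limit point $\mu\in\mathcal M$ of $(\bar\nu_n)$ with $P_\mu(\varphi^s)\ge0$. By (4), $D(\mu)\ge s$. Each $\phi_i$ is bounded and continuous, and $\int\Phi\,d\bar\nu_n\in U_n$. Therefore $\int\Phi\,d\mu=\alpha$, as required.

**The lower bound for $\Delta$.** Fix $r$, and take any $\mu\in\mathcal M$ with $\int\Phi\,d\mu\in U_r$. At least one exists, because $\alpha\in\overline{\mathcal P}$. It suffices to show that $\Delta_k(r)\ge\max\{s_\infty,D(\mu)\}$ for all large $k$.

The vector $\sum_{|w|=k}\mu[w]A_k\Phi(w^\infty)$ is within $\varepsilon_k(r)$ of $\int\Phi\,d\mu$ in $|\cdot|_r$. So it lies in $U_r$ for all large $k$. Fix such a $k$. As finite sets $V$ increase to $\mathbb N^k$, the measures
$$\mu_V=\frac1{\mu[V]}\sum_{w\in V}\mu[w]\,\delta_{w^\infty}$$
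eventually belong to $\mathcal M_k(r)$.

If $0\le s<D(\mu)$, then $F_k^s(\mu)>0$, and
$$F_k^s(\mu_V)=\log\mu[V]+\frac1{\mu[V]}\sum_{w\in V}\mu[w]\log\frac{\varphi^s(w)}{\mu[w]}\longrightarrow F_k^s(\mu).$$
So $\Delta_k(r)\ge s$.

If $0\le s<s_\infty$, fix $V$ with $\mu_V\in\mathcal M_k(r)$. Since the $\phi_i$ are bounded, there is $\epsilon\in(0,1)$ such that $(1-\epsilon)\mu_V+\epsilon\nu\in\mathcal M_k(r)$ for every $\nu\in\mathcal M_k^*$. Take $\nu=\nu_W$, formed from $\varphi^s$. By concavity and (2),
$$F_k^s\big((1-\epsilon)\mu_V+\epsilon\nu_W\big)\ge(1-\epsilon)F_k^s(\mu_V)+\epsilon\log\varphi^s(W).$$
This is positive for a large finite $W$, because $\varphi^s(\mathbb N^k)=\infty$. Again $\Delta_k(r)\ge s$.

**Empty level sets.** Finally, let $\alpha$ be any point with $E(\alpha)\ne\emptyset$. For each $r$ there is an $r$-good word $w$. The uniform measure on the orbit of $w^\infty$ is invariant, and its $\Phi$-integral lies in $U_r$. Thus $\alpha\in\overline{\mathcal P}$. This completes the proof of Theorem 1. ∎

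## 5. The other two main theorems of [KR]

Neither theorem in this section was used above.

**Theorem 2.** *Suppose that $\varphi^s$ is quasi-multiplicative for all $0\le s\le d$, and let $s_0=\inf\{s\ge0:P(\varphi^s)\le0\}$. For almost every $a$,*
$$\dim_H\pi_a\Sigma=\min\{d,s_0\}=\sup\{\dim_H\pi_a(I^{\mathbb N}):I\subset\mathbb N\text{ finite}\}.$$

*Proof.* If $s_0<s\le d$, then $P(\varphi^s)<0$ by (4), so $\inf_k\varphi^s(\mathbb N^k)=0$. Lemma 1(i) gives $\dim_H\pi_a\Sigma\le s$.

If $0<t<s_0$, then $P(\varphi^t)>0$. So for some $k$ there is a finite $W\subset\mathbb N^k$ with $\varphi^t(W)\ge c\,\#\Gamma$. The pigeonhole step of Lemma 3, with $N=1$, shows that $\Gamma W$ is $t$-rich. Apply Lemma 4 with $\Phi=0$ and all $G_n=\Gamma W$. The resulting set $K$ uses only finitely many letters, and Lemma 1(ii) gives $\dim_H\pi_aK\ge\min\{d,t\}$ for almost every $a$. Let $t\uparrow s_0$ along a sequence. ∎

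**Theorem 3.** *For every quasi-multiplicative potential $\varphi$,*
$$P(\varphi)=\lim_k\tfrac1k\log Z_k=\sup_{\mu\in\mathcal M}P_\mu(\varphi).$$
*If $P(\varphi)<\infty$, exactly one measure attains the supremum.*

The uniqueness proof also avoids Gibbs measures. Estimate (9) below is in the spirit of Bowen [B]. The idea of joining typical words of two equilibrium states to violate a counting bound appears in Pavlov [P].

*Proof.* Write $P=P(\varphi)$.

*Partition sums.* Let $I$ be a finite nonempty alphabet containing the letters of $\Gamma$. Put $z_k=\varphi(I^k)$ and $P_I=\lim_k\frac1k\log z_k=\inf_k\frac1k\log z_k$. By (QM),
$$z_kz_l\le c\sum_{\kappa\in\Gamma}z_{k+l+|\kappa|}.$$
For $p>P_I$, multiply by $e^{-lp}$, sum over $l\ge1$, and divide by the finite sum $\sum_lz_le^{-lp}$. This gives $z_k\le c\sum_\kappa e^{(k+|\kappa|)p}$. In particular, $P_I>-\infty$.

Clearly $\sup_IP_I\le P$. If this supremum is finite, let $I\uparrow\mathbb N$ and then $p\downarrow\sup_IP_I$. We conclude that in all cases $P=\sup_IP_I=\lim_k\frac1k\log Z_k$, and that
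$$e^{kP}\le Z_k\le C_0e^{kP}\qquad\text{if }P<\infty.\tag{8}$$

*Existence.* We have $P_\mu(\varphi)\le P$ by Jensen's inequality. If $P<\infty$, choose finite sets $W_k\subset\mathbb N^k$ with $\varphi(W_k)\ge Z_k/2$. Lemma 5, applied to the measures $\nu_{W_k}$, gives $\mu\in\mathcal M$ with $P_\mu(\varphi)=P$. The same argument on $I^{\mathbb N}$ gives a measure with $P_\mu(\varphi)=P_I$, which settles the case $P=\infty$.

*Uniqueness.* Suppose that $P_\mu(\varphi)=P<\infty$. Then $F_k(\mu)\ge kP$ for all $k$. By (3) and (8), for $W\subset\mathbb N^k$ and $\rho>0$,
$$\mu[W]\ge\rho\quad\Longrightarrow\quad\varphi(W)\ge\beta e^{kP},\qquad\text{where }\beta=(2C_0)^{-1/\rho}.\tag{9}$$

Suppose that $\nu\ne\mu$ also attains $P$. Choose a word $v$ and numbers $p,q$ with $\mu[v]<p<q<\nu[v]$. By Birkhoff's ergodic theorem, the frequency of $v$ exists almost surely for both measures, with means $\mu[v]$ and $\nu[v]$. So there is $\rho>0$ such that the frequency is below $p$ with $\mu$-probability greater than $\rho$, and above $q$ with $\nu$-probability greater than $\rho$.

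Let $L$ be the set of words of length $n$ with fewer than $pn$ occurrences of $v$, and $H$ the set of those with more than $qn$. Fix $N$. If the frequency exists in a sequence, then the frequency in each of its first $N$ blocks of length $n$ tends to it as $n\to\infty$. So for large $n$,
$$\mu[L^j]\ge\rho\ \text{ and }\ \nu[H^j]\ge\rho\quad(1\le j\le N),\qquad(q-p)n\ge\max_{\kappa\in\Gamma}|\kappa|.$$

For fixed $\kappa\in\Gamma$, the sets $L^j\kappa H^{N-j}$, $0<j<N$, are disjoint. Indeed, in a word of the $j$th set, the first $j$ blocks of length $n$ lie in $L$. The next block has more than $qn-|\kappa|\ge pn$ occurrences of $v$, so it does not. By (9), (QM) and (8),
$$(N-1)\beta^2e^{NnP}\le\sum_{j=1}^{N-1}\varphi(L^j)\varphi(H^{N-j})\le c\sum_{\kappa\in\Gamma}Z_{Nn+|\kappa|}\le Ce^{NnP}.$$
Since $\beta$ and $C$ do not depend on $N$ or $n$, this fails for large $N$. ∎

## 6. Two remarks

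**The definition of $D(\mu)$.** Let $\Lambda_\mu(s)=\inf_k\frac1k\sum_{|w|=k}\mu[w]\log\varphi^s(w)$. The arXiv version of [KR] adds the condition $\Lambda_\mu(s)>-\infty$ inside the infimum that defines $D(\mu)$. Both $\Lambda_\mu(s)$ and $P_\mu(\varphi^s)$ are nonincreasing in $s$, so this changes nothing unless it makes the set empty.

In that case the value $+\infty$ cannot be intended. For $d=1$, $T_i=4^{-i}$ and $\Phi=\alpha=0$, the typical dimension is $\frac12$. Yet the set is empty for every Bernoulli measure with $\sum_i i\,\mu[i]=\infty$.

The semicontinuity argument of [KR] uses the definition in the form
$$D'(\mu)=\sup\{s:P_\mu(\varphi^s)\ge0,\ \Lambda_\mu(s)>-\infty\}.$$
Theorem 1(b) holds with $D'$ as well. First, $D'\le D$ by (4). Conversely, let $s_\infty<s<t<D(\mu)$. Since $\varphi^t\le(\varphi^s)^{t/s}$,
$$0\le F_k^t(\mu)\le k\log\varphi^s(\mathbb N)+\Big(\frac ts-1\Big)\sum_{|w|=k}\mu[w]\log\varphi^s(w).$$
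Hence $\Lambda_\mu(s)>-\infty$ and $D'(\mu)\ge s$. So $\max\{s_\infty,D'(\mu)\}=\max\{s_\infty,D(\mu)\}$.

**A by-product.** *The equality $\dim_H\pi_a\Sigma=\min\{d,s_0\}$ holds for almost every $a$ without quasi-multiplicativity.* Käenmäki and Morris prove this when $s_\infty<s_0$ [KM, Proposition 1.2 and Theorem 1.11], and ask whether it can fail in general.

The upper bound in Theorem 2 did not use (QM). So it remains to prove the lower bound when $s_0=s_\infty$. Let $0<s<s_\infty$. For every word $u$,
$$\sum_i\varphi^s(ui)\ge\gamma_d(u)^s\varphi^s(\mathbb N)=\infty.$$
We can therefore give $u$ finitely many children $ui$ whose $\varphi^s$-values sum to at least $\varphi^s(u)$. Divide mass as in Lemma 4. Every nonempty word of positive mass is now a node, so $m[w]\le C\varphi^s(w)$ for all $w$. Apply Lemma 1(ii) and let $s\uparrow s_\infty$.
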